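\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\hyp}{{\rm hyp}}
\newcommand{\st}{{\rm st}}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\begin{document}

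\title{The $\infty$-topos of spaces is not determined by its stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The usual examples of $\infty$-topoi where Whitehead's theorem fails all carry nonzero sheaves of spectra with vanishing homotopy sheaves. We show that the failure can be invisible to stable homotopy theory, in each of the following senses: (a)~There is a proper class of pairwise inequivalent $\infty$-topoi with the same spectrum objects and the same truncated objects as the $\infty$-topos of spaces; (b)~There is an affine scheme on which every Zariski sheaf of spectra is hypercomplete, while a constant sheaf of spaces is not; (c)~The \'etale $\infty$-topos of a finite field does not become hypercomplete after all its $\infty$-connective spectra are annihilated. The proofs rely on Miller's solution of the Sullivan conjecture.
\end{abstract}

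\section*{Introduction}

Every $\infty$-topos $\calX$ has a stabilization $\Sp(\calX)$, whose objects are the sheaves of spectra on~$\calX$. For the $\infty$-topos $\calS$ of spaces, which plays the role of a point, the result is the $\infty$-category $\Sp$ of spectra. Linear data of this kind can retain much information. For instance, Aoki proved in \cite{Aoki} that a locale can be reconstructed from its symmetric monoidal $\infty$-category of sheaves of complexes over a field. The first case of the reconstruction problem for $\infty$-topoi is whether $\calS$ is the only one whose stabilization is~$\Sp$, or at least the only one having the same spectra and the same truncated objects as~$\calS$.

This is closely related to Whitehead's theorem. An $\infty$-topos is \emph{hypercomplete} if its $\infty$-connective morphisms are invertible. We call it \emph{stably hypercomplete} if every sheaf of spectra with vanishing homotopy sheaves is zero. The first condition implies the second; see \cite[\S\,1.3.3]{SAG} or \cite[Example~2.5]{CM}. The standard non-hypercomplete $\infty$-topoi do not separate the two conditions. Indeed, both the example of Dugger, Hollander and Isaksen \cite{DHI} and Lurie's example on the Hilbert cube \cite[\S\,6.5.4]{HTT} are witnessed by sheaves of chain complexes.

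A subtler example was found by Wieland \cite[Warning~7.2.2.31]{HTT}, who used the Sullivan conjecture to prove that sheaves on finite continuous $\ZZ_p$-sets need not be hypercomplete, although this site has finite cohomological dimension. Clausen and Mathew showed in \cite{CM}, answering a question of Jardine, that this site also carries non-hypercomplete sheaves of spectra. In the positive direction, they proved that sheaves of spaces on a spectral space of finite Krull dimension are hypercomplete.

We begin by showing that each $\infty$-topos $\calX$ has a largest stably hypercomplete subtopos $\calX^\st$, obtained by localizing with respect to the class of all $\infty$-connective infinite loop objects. Since simply connected infinite loop spaces admit no essential maps into a simply connected finite torsion complex, sheaves whose values are built from such a complex are unaffected by this localization. This applies to Wieland's sheaves, and it follows that $\calX^\st$ is not hypercomplete when $\calX$ is the \'etale $\infty$-topos of a finite field (Theorem~\ref{finite-field}).

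Next we give an example that involves no passage to a subtopos. We construct a spectral space on which sections of sheaves of spectra lower connectivity by at most~$3$, although the constant sheaf on a Moore space is not hypercomplete (Theorem~\ref{spectral}). The construction adapts to finite posets a method of Dydak and Walsh \cite{DW} and Levin \cite{Levin}, who applied the Sullivan conjecture to build compacta with prescribed extension properties.

Finally, we collapse the hypercompletion of this example to a point. This yields a negative answer to the question above: there is a proper class of $\infty$-topoi that cannot be distinguished from $\calS$ by spectra, by parametrized spectra, or by truncated objects (Theorem~\ref{main}). Consequently, every $\infty$-topos with a point admits a nontrivial thickening with the same sheaves in every presentable stable $\infty$-category. We do not decide whether the small \'etale $\infty$-topos of a scheme can itself be stably hypercomplete without being hypercomplete.

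\section{Preliminaries}

We follow the terminology of \cite{HTT}. An \emph{inverse image functor} is a functor between $\infty$-topoi that preserves colimits and finite limits. It is a \emph{left exact localization} if its right adjoint is fully faithful. Terminal objects are denoted by~$1$, and limits and colimits of spaces are homotopy limits and colimits.

\subsection{Hypercompleteness}

A morphism in an $\infty$-topos $\calX$ is \emph{$\infty$-connective} if it becomes invertible under every truncation functor~$\tau_{\le n}$. Equivalently, the morphism and all its iterated diagonals are effective epimorphisms. Such morphisms are preserved by base change and by inverse image functors. An object $A$ is $\infty$-connective if $A\to 1$ is. The \emph{hypercompletion}
\[
h\colon\calX\longrightarrow\calX^\hyp
\]
is the left exact localization that inverts precisely the $\infty$-connective morphisms. It restricts to an equivalence on $n$-truncated objects for each~$n$; see \cite[\S\,6.5.2]{HTT}.

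An object $E$ of $\Sp(\calX)$ is a sequence of pointed objects $E_n$ with equivalences $E_n\simeq\Omega E_{n+1}$, and $\Omega^\infty E=E_0$. Left exact functors act levelwise on spectrum objects. We say that $E$ is $\infty$-connective if every $E_n$ is, which means that all the homotopy sheaves of $E$ vanish. Thus $\calX$ is stably hypercomplete if every $\infty$-connective object of $\Sp(\calX)$ is zero.

\begin{proposition}
\label{stable-equivalence}
Let $L\colon\calX\to\calY$ be a left exact localization that inverts precisely the $\infty$-connective morphisms. Then $\Sp(\calX)\to\Sp(\calY)$ is an equivalence if and only if $\calX$ is stably hypercomplete.
\end{proposition}

\begin{proof}
Applying $L$ and its right adjoint levelwise, we see that the exact functor $\Sp(\calX)\to\Sp(\calY)$ has a fully faithful right adjoint and that its kernel consists of the $\infty$-connective spectra. The fibre of each unit morphism lies in this kernel. Hence the functor is an equivalence exactly when the kernel is zero.
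\end{proof}

\subsection{Left exact localizations}
\label{lex}

An object $F$ is \emph{local} for a morphism $A\to B$ if $\Map(B,F)\to\Map(A,F)$ is an equivalence. Given a set $\Lambda$ of morphisms in an $\infty$-topos~$\calX$, an object is a \emph{$\Lambda$-sheaf} if it is local for all base changes of the members of $\Lambda$ and of their iterated diagonals.

We use the main theorem of Anel, Biedermann, Finster and Joyal in~\cite{ABFJ}. It states that the $\Lambda$-sheaves form a reflective subcategory of~$\calX$, that this subcategory is an $\infty$-topos, and that the reflector is left exact and universal among inverse image functors inverting~$\Lambda$.

\subsection{Acyclic spaces}
\label{acyclic}

Throughout the article, $p$ is a prime and
\[
K=S^6\cup_p e^7
\]
is a Moore space. It is a $5$-connected finite complex whose homotopy groups are finite $p$-groups. We write $K^A$ for the space of unpointed maps $A\to K$.

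A map of spaces $A\to B$ is a \emph{$K$-equivalence} if $K^B\to K^A$ is an equivalence, and $A$ is \emph{$K$-acyclic} if $A\to *$ is a $K$-equivalence. The $K$-equivalences are closed under colimits. Therefore, a map with $K$-acyclic homotopy fibres is a $K$-equivalence, and $K$-acyclic spaces are closed under finite products and under colimits with weakly contractible indexing category. The Postnikov tower of $K$ shows that every mod~$p$ homology equivalence is a $K$-equivalence.

Miller's theorem \cite[Theorem~A]{Miller} asserts that the space of pointed maps from $BG$ to a finite-dimensional complex is weakly contractible whenever $G$ is a locally finite group. Hence $BG$ is $K$-acyclic for every such~$G$. The following consequence is a special case of a theorem of McGibbon~\cite{McGibbon}. We recall a proof.

\begin{proposition}
\label{mcgibbon}
If $E$ is a spectrum with $\pi_iE=0$ for $i\le 1$, then $\Omega^\infty E$ is $K$-acyclic.
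\end{proposition}

\begin{proof}
Let $\Sph$ be the sphere spectrum and write $QS^n=\Omega^\infty\Sigma^n\Sph$. By \cite{BP}, there is a homology equivalence from the classifying space of the group of finitary permutations of a countably infinite set to $\Omega^\infty\tau_{\ge1}\Sph$. Hence the latter space is $K$-acyclic. If $D$ is a connective spectrum, then $\Omega^\infty\Sigma D$ is a geometric realization of finite powers of $\Omega^\infty D$. It follows that $\Omega^\infty\Sigma^2\tau_{\ge1}\Sph$ is $K$-acyclic. This space is the fibre of $QS^2\to K(\ZZ,2)$, and the base is $K$-acyclic because it receives a mod~$p$ homology equivalence from $B(\ZZ/p^\infty)$. Thus $QS^2$ is $K$-acyclic.

The spectra in the statement are generated under sifted colimits by finite sums of copies of $\Sigma^2\Sph$. Since $\Omega^\infty$ preserves sifted colimits of connective spectra \cite[Proposition~1.4.3.9]{HA}, and sifted $\infty$-categories are weakly contractible, the claim follows.
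\end{proof}

\section{Stable hypercompletion}
\label{stable-hypercompletion}

For an $\infty$-topos $\calX$, we denote by $\calX^\st$ the full subcategory of those objects that are local for all projections
\begin{equation}
\label{projection}
T\times\Omega^\infty E\longrightarrow T,
\end{equation}
where $T\in\calX$ and $E\in\Sp(\calX)$ is $\infty$-connective. These projections are $\infty$-connective, so $\calX^\hyp\subseteq\calX^\st$.

\subsection{Existence of the reflection}

\begin{proposition}
\label{existence}
The subcategory $\calX^\st$ is a left exact localization of~$\calX$ and a stably hypercomplete $\infty$-topos. Every inverse image functor from $\calX$ to a stably hypercomplete $\infty$-topos factors through~$\calX^\st$.
\end{proposition}

\begin{proof}
Let $\calN$ be the full subcategory of $\infty$-connective objects in $\Sp(\calX)$. As the kernel of a colimit-preserving functor between presentable $\infty$-categories, it is presentable and closed under colimits. Choose a set $\calE$ of objects of $\calN$ such that every object of $\calN$ is a filtered colimit of members of~$\calE$, and put
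\[
\Lambda=\{\Omega^\infty E\to 1\mid E\in\calE\}.
\]
We claim that $\calX^\st$ consists of the $\Lambda$-sheaves. A $\Lambda$-sheaf is local for \eqref{projection} if $E\in\calE$. Since $\Omega^\infty$ and $T\times(-)$ preserve filtered colimits, it is local for \eqref{projection} for all $E\in\calN$.

For the converse, let $\calW$ be the class of morphisms $u\colon A\to B$ whose pullback along some effective epimorphism $T\to B$ has the form~\eqref{projection}. This class contains $\Lambda$ and is stable under base change. It is also closed under diagonals. Indeed, writing $G=\Omega^\infty E$, the diagonal of $u$ pulls back to $T\times G\to T\times G\times G$ along an effective epimorphism. Since $G$ is connected, the base point yields an effective epimorphism $T\to T\times G\times G$, and a further pullback along it gives the projection $T\times\Omega^\infty\Sigma^{-1}E\to T$.

Each $u\in\calW$ is the colimit of its pullbacks to the terms of the \v{C}ech nerve of $T\to B$, and all these pullbacks have the form~\eqref{projection}. Therefore the objects of $\calX^\st$ are local for~$\calW$, and hence they are $\Lambda$-sheaves. By Subsection~\ref{lex}, there is a left exact localization $L\colon\calX\to\calX^\st$.

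Hypercompletion inverts $\Lambda$, so $h\simeq h'L$ for an inverse image functor $h'\colon\calX^\st\to\calX^\hyp$. Let $E\in\Sp(\calX^\st)$ be $\infty$-connective. Then $h'E=0$, so $E$ belongs to $\calN$ when viewed in $\Sp(\calX)$. But $L$ annihilates $\calN$ levelwise, whence $E\simeq LE=0$. This proves that $\calX^\st$ is stably hypercomplete. Finally, an inverse image functor into a stably hypercomplete $\infty$-topos annihilates~$\calN$, so it inverts $\Lambda$ and factors through~$L$.
\end{proof}

The reflector $L$ is difficult to compute. However, there is a sufficient condition for membership in $\calX^\st$ that depends only on the values of a sheaf.

\begin{proposition}
\label{criterion}
Let $\calX$ be the $\infty$-topos of sheaves on a small site~$\calC$. If $F$ is a sheaf such that, for every $c\in\calC$, there is a space $B_c$ with $F(c)\simeq K^{B_c}$, then $F\in\calX^\st$.
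\end{proposition}

\begin{proof}
Let $E$ be an $\infty$-connective sheaf of spectra and let $G=\Omega^\infty E$. Define a presheaf $G'$ as the fibre of the map from $G$ to its objectwise $1$-truncation. Then $G'(c)=\Omega^\infty\tau_{\ge2}(E(c))$ is $K$-acyclic for all~$c$, by Proposition~\ref{mcgibbon}. Sheafification is left exact and commutes with truncation, and the $1$-truncation of $G$ in $\calX$ is terminal. Hence $G$ is the sheafification of~$G'$.

Thus it suffices to show that $F$ is local, as a presheaf, for $T\times G'\to T$. The space $\Map(T\times G',F)$ is a limit, indexed by the twisted arrow category of~$\calC$, of spaces of the form
\[
\Map\big(T(c)\times G'(c),\,F(c')\big)\simeq\big(K^{G'(c)}\big)^{T(c)\times B_{c'}}.
\]
The projection induces an equivalence from $\Map(T(c),F(c'))$ to each of them. Passing to the limit yields $\Map(T,F)\simeq\Map(T\times G',F)$.
\end{proof}

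\subsection{Finite fields}

The \'etale $\infty$-topos of a finite field is the $\infty$-topos of sheaves on the category of finite $\ZZ$-sets, with jointly surjective families as coverings. A presheaf on this site is a sheaf if and only if it sends finite coproducts to products and satisfies \v{C}ech descent for surjections \cite[Proposition~A.3.3.1]{SAG}. The two sheaves in the next proof are those of Wieland \cite[Warning~7.2.2.31]{HTT}, with $\widehat\ZZ$ in place of~$\ZZ_p$.

\begin{theorem}
\label{finite-field}
If $\calX$ is the \'etale $\infty$-topos of a finite field, then $\calX^\st$ is stably hypercomplete but not hypercomplete.
\end{theorem}

\begin{proof}
For a finite $\ZZ$-set $S$, let $S/\ZZ$ be its set of orbits and $S_{h\ZZ}$ its homotopy orbit space. Define
\[
F(S)=K^{S/\ZZ},\qquad F'(S)=K^{S_{h\ZZ}},
\]
and let $u\colon F\to F'$ be the natural map. Both presheaves send finite coproducts to products. Since homotopy orbits commute with colimits, $F'$ is a sheaf. Given a surjection $S'\to S$, choose $m\ge1$ such that $m\ZZ$ acts trivially on~$S'$. For a finite $\ZZ/m$-set~$T$, the fibres of $T_{h(\ZZ/m)}\to T/\ZZ$ are classifying spaces of finite groups, so this map is a $K$-equivalence. Applying this to the augmented \v{C}ech nerve of $S'\to S$ shows that $F$ is also a sheaf. By Proposition~\ref{criterion}, both $F$ and $F'$ are in~$\calX^\st$.

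The stalk of a sheaf is the colimit of its values on the orbits $\ZZ/n!$. On each of these, $u$ is the inclusion of constant loops $K\to K^{S^1}$. The transition maps for $F'$ are induced by coverings of circles of degree $n+1$, so they act on
\[
\pi_i\big(K^{S^1}\big)\cong\pi_i K\oplus\pi_{i+1}K
\]
as the identity on the first summand and as multiplication by $n+1$ on the second. As $\pi_{i+1}K$ is finite, the stalk of $u$ is an equivalence. The stalk functor is left exact and reflects effective epimorphisms, so $u$ is $\infty$-connective in~$\calX$, and hence also in~$\calX^\st$. It is not invertible, since its value on a one-point set is $K\to K^{S^1}$.
\end{proof}

\section{Spectral spaces}
\label{spectral-spaces}

We write $|P|$ for the realization of the nerve $NP$ of a poset~$P$. A subset $Z\subseteq P$ is \emph{convex} if $z\le y\le z'$ with $z,z'\in Z$ implies $y\in Z$. Preimages of convex subsets under monotone maps are convex.

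For a monotone map $g\colon P'\to P$, the proof of Quillen's Theorem~A \cite{Quillen} identifies $|g|$ with the colimit over $y\in P$ of the maps $|g^{-1}(P_{\le y})|\to *$. Consequently, $|g|$ is a $K$-equivalence if all the spaces $|g^{-1}(P_{\le y})|$ are $K$-acyclic. The same holds with $P_{\ge y}$ in place of $P_{\le y}$. We refer to either statement as the \emph{fibre criterion}.

\subsection{Killing cohomotopy classes}

The next result replaces the inductive step in the constructions of \cite{DW,Levin}. A map is \emph{essential} if it is not homotopic to a constant map, and $\pi^n_s(A)=[A,QS^n]$ denotes unreduced stable cohomotopy.

\begin{proposition}
\label{killing}
Let $P$ be a finite poset and $f\colon|P|\to K$ an essential map. Let $Z\subseteq P$ be convex and let $c\in\pi^n_s(|Z|)$ with $n\ge3$. Then there are a finite poset $P'$ and a monotone map $g\colon P'\to P$ such that $f\circ|g|$ is essential and $c$ pulls back to zero on $|g^{-1}(Z)|$.
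\end{proposition}

\begin{proof}
We first model the homotopy fibre of $c$ by a poset. Represent $c$ by a map from $NZ$ to a countable Kan complex equivalent to $QS^n$, and let $D\to NZ$ be the pullback of the path fibration. For $z\in Z$, the part $D_z$ of $D$ lying over $N(Z_{\le z})$ is equivalent to $QS^{n-1}$. Hence it is $K$-acyclic by Proposition~\ref{mcgibbon}.

Consider the category whose objects are all the simplices of $D$ and whose morphisms are given by injective simplicial operators. Let $T$ be the poset of chains $\sigma_0\to\cdots\to\sigma_k$ of nonidentity morphisms in this category, with $k\ge 0$, where a chain lies above its subchains. Thus $|T|$ is the second subdivision of the fat realization of~$D$, and the last vertex map $NT\to D$ is a weak equivalence, natural in~$D$. Let $q\colon T\to Z$ send a chain to the image of the last vertex of~$\sigma_k$. Then $q$ is monotone and $Nq$ is the composite $NT\to D\to NZ$, so $|q|^*c=0$. Moreover, $q^{-1}(Z_{\le z})$ is the poset associated in the same way with~$D_z$, so its realization is $K$-acyclic.

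Now let
\[
\widetilde Z=\{(z,t)\in Z\times T\mid q(t)\le z\},
\]
with the product order, and let $\rho(z,t)=z$. The inequality $q(t)\le z$ shows that $|\rho|$ factors through $|q|$ up to homotopy, whence $|\rho|^*c=0$. Suppose that a subset $S\subseteq Z$ has a greatest element~$y$. Then $(z,t)\mapsto(y,t)$ defines a deformation retraction, so
\begin{equation}
\label{greatest}
|\rho^{-1}(S)|\simeq|q^{-1}(Z_{\le y})|\quad\text{is $K$-acyclic.}
\end{equation}

Next we replace $Z$ by $\widetilde Z$ inside~$P$. Let $\widetilde P$ be the disjoint union of $P\setminus Z$ and $\widetilde Z$, and let $g\colon\widetilde P\to P$ be the inclusion on the first part and $\rho$ on the second. We keep the order of $\widetilde Z$ and, for elements $a,b$ not both in~$\widetilde Z$, we declare that $a\le b$ if $g(a)\le g(b)$. This relation is transitive because $Z$ is convex, and it makes $\widetilde P$ a countable poset.

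We claim that $|g|$ is a $K$-equivalence. Fix $y\in P$ and put $B=g^{-1}(P_{\le y})$. If $y\notin Z$, then $B$ has a greatest element, so $|B|$ is contractible. If $y\in Z$, consider the inclusion $\iota\colon\rho^{-1}(Z_{\le y})\to B$. For $b\in B\cap\widetilde Z$, the poset $\iota^{-1}(B_{\ge b})$ has $b$ as its least element. For $b\in B\setminus\widetilde Z$, we have
\[
\iota^{-1}(B_{\ge b})=\rho^{-1}\big(\{z\in Z\mid b\le z\le y\}\big),
\]
whose realization is $K$-acyclic by~\eqref{greatest}. The fibre criterion implies that $|\iota|$ is a $K$-equivalence. Its domain is $K$-acyclic by~\eqref{greatest}, so $|B|$ is $K$-acyclic too. A second application of the fibre criterion proves the claim. In particular, $f\circ|g|$ is essential on~$|\widetilde P|$.

Write $\widetilde P$ as the union of an increasing sequence of finite subposets~$R_k$. The groups $\pi_1(K^{|R_k|})$, based at the constant map, are finite, so their $\lim^1$ is trivial. By the Milnor sequence, $f\circ|g|$ is essential on some~$|R_k|$. We take $P'=R_k$.
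\end{proof}

Let $P_0$ be the face poset of a triangulation of~$S^6$, and let $f\colon|P_0|\to K$ be the inclusion of the bottom cell. A finite poset has finitely many convex subsets, each with countably many stable cohomotopy classes. Hence we can apply Proposition~\ref{killing} repeatedly, in such a way that every class appearing at some stage has its pullback treated at a later stage. We obtain a sequence of finite posets
\begin{equation}
\label{tower}
P_0\longleftarrow P_1\longleftarrow P_2\longleftarrow\cdots
\end{equation}
with the following two properties.
\begin{itemize}
\item[(i)] The composite $|P_k|\to|P_0|\to K$ is essential for all~$k$.
\item[(ii)] If $Z_i\subseteq P_i$ is convex and $Z_k$ denotes its preimage in $P_k$ for $k\ge i$, then $\colim_k\pi^n_s(|Z_k|)=0$ for all $n\ge3$.
\end{itemize}

\subsection{Sheaves on the limit}

We topologize a finite poset $P$ by declaring the upward closed subsets to be open. A sheaf of spaces or spectra on $P$ is then a functor $G$ defined on~$P$, whose sections over an open subset are the limit of $G$ over that subset. Inverse images are given by precomposition.

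Let $X$ be the inverse limit of~\eqref{tower}, with projections $\varphi_i\colon X\to P_i$ and transition maps $\varphi_{ki}\colon P_k\to P_i$. It is a spectral space \cite{Hochster}, and its lattice $\calU$ of quasi-compact open subsets is the colimit of the lattices of open subsets of the posets~$P_k$. Thus each $U\in\calU$ is represented by compatible open subsets $U_k\subseteq P_k$ for large~$k$.

By \cite[Theorem~7.3.5.2]{HTT}, sheaves on $X$ can be identified with sheaves on the site~$\calU$. These are the presheaves that send $\emptyset$ to a terminal object and the squares formed by $U\cap V$, $U$, $V$ and $U\cup V$ to pullbacks. Since only finite limits are involved, filtered colimits of sheaves of spaces, and all colimits of sheaves of spectra, are computed objectwise on~$\calU$.

For a sheaf $G$ of spaces or spectra on $P_i$, we therefore have
\begin{equation}
\label{sections}
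(\varphi_i^*G)(U)\simeq\colim_k\,(\varphi_{ki}^*G)(U_k);
\end{equation}
compare \cite[\S\,3]{CM}. Indeed, the right-hand side is the colimit of the left Kan extensions to $\calU$ of the presheaves $\varphi_{ki}^*G$, so its sheafification is $\varphi_i^*G$. It is already a sheaf, because filtered colimits commute with finite limits.

\begin{theorem}
\label{spectral}
The spectral space $X$ has the following properties.
\begin{itemize}
\item[{\rm(a)}] If $E$ is a connective sheaf of spectra on $X$ and $U\in\calU$, then $\pi_jE(U)=0$ for $j<-3$.
\item[{\rm(b)}] For every $A\in\Sh(X)$, the slice $\Sh(X)_{/A}$ is stably hypercomplete.
\item[{\rm(c)}] The constant sheaf with value $K$ is not hypercomplete. Moreover, there is a pointed $\infty$-connective sheaf $F$ such that $F(X)$ is disconnected.
\end{itemize}
\end{theorem}

\begin{proof}
For an open subset $W$, let $\Sph[W]=\Sigma^\infty_+W$ be the sheaf of spectra that corepresents sections over~$W$. On a finite poset, it is the functor equal to $\Sph$ on $W$ and to zero elsewhere. Hence it is the fibre of the map from the constant functor $\Sph$ to the right Kan extension of its restriction to the complement of~$W$. For $U,W\in\calU$, formula \eqref{sections} now gives a fibre sequence
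\[
\Sph[W](U)\longrightarrow\colim_k\,\Sph^{|U_k|}\longrightarrow\colim_k\,\Sph^{|U_k\setminus W_k|}.
\]
The subsets $U_k$ and $U_k\setminus W_k$ are convex. By~(ii), the last two terms have no homotopy in degrees $\le-3$, so the first has none in degrees $<-3$. Connective sheaves of spectra are generated under colimits and extensions by the sheaves $\Sph[W]$ with $W\in\calU$; see \cite[\S\,1.3.2]{SAG}. Since evaluation at $U$ preserves colimits, (a) follows.

To prove (b), let $E$ be an $\infty$-connective spectrum object of $\Sh(X)_{/A}$. Given $U\in\calU$ and a morphism $U\to A$, the restriction of $E$ to $\Sh(X)_{/U}\simeq\Sh(U)$ is $\infty$-connective. The proof of (a) applies equally to $U=\lim_kU_k$. Using it for all the shifts of this restriction, we infer that the sections of $E$ over $U\to A$ vanish. Such objects generate $\Sh(X)_{/A}$ under colimits, so $E=0$.

For (c), we use the standard convergence argument for Postnikov towers in finite cohomological dimension, as in \cite[\S\,2]{CM}. Let $\underline K$ be the constant sheaf, let $K_n=\tau_{\le n}\underline K$, and put $\widehat K=\lim_nK_n$. Thus $K_n$ is the constant sheaf on $\tau_{\le n}K$, and $K_5=1$. For $n\ge6$, the map $K_n\to K_{n-1}$ is a pullback of the base point of the constant sheaf on $K(\pi_nK,n+1)$. The sections of the latter over $U\in\calU$ have homotopy groups $H^{n+1-j}(U;\pi_nK)$ in degree~$j$. By~(a), sheaf cohomology of $U$ vanishes above degree~$3$, so this space of sections is $(n-3)$-connected. Hence the fibres of $K_n(U)\to K_{n-1}(U)$ are $(n-4)$-connected. By the Milnor sequence, the fibres of
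\begin{equation}
\label{postnikov}
\widehat K(U)\longrightarrow K_m(U)
\end{equation}
are $(m-4)$-connected for every $m\ge5$.

Consequently, both $\widehat K\to K_m$ and $\underline K\to K_m$ become invertible after applying $\tau_{\le m-4}$. As $m$ is arbitrary, the natural map $u\colon\underline K\to\widehat K$ is $\infty$-connective. The case $m=5$ of \eqref{postnikov} shows that $\widehat K(X)$ is connected. On the other hand, \eqref{sections} gives
\[
\pi_0\,\underline K(X)=\colim_k\,[\,|P_k|,K\,],
\]
which has more than one element by~(i). Hence $u$ is not invertible. Since $\widehat K$ is a limit of truncated objects, it is hypercomplete, and therefore $\underline K$ is not. Finally, the fibre $F$ of $u$ over the base point is $\infty$-connective, and $\pi_0F(X)$ surjects onto $\pi_0\,\underline K(X)$ because $\widehat K(X)$ is connected.
\end{proof}

\begin{corollary}
\label{scheme}
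There is an affine scheme on which every Zariski sheaf of spectra is hypercomplete, while some constant sheaf of spaces is not.
\end{corollary}

\begin{proof}
By Hochster's theorem \cite{Hochster}, every spectral space is homeomorphic to the spectrum of a commutative ring. Apply this to~$X$.
\end{proof}

\section{Thickenings of the point}
\label{thickenings}

We now discard the part of $\Sh(X)$ that is visible to its hypercompletion. For this we use that a limit of $\infty$-topoi along inverse image functors, formed in $\infty$-categories, is an $\infty$-topos whose projections are inverse image functors \cite[Proposition~6.3.2.3]{HTT}.

\begin{theorem}
\label{main}
There is a proper class of pairwise inequivalent $\infty$-topoi~$\calZ$, none of them hypercomplete, each equipped with an inverse image functor $r\colon\calZ\to\calS$ such that:
\begin{itemize}
\item[{\rm(a)}] For every $T\in\calZ$, the functor $\Sp(\calZ_{/T})\to\Sp(\calS_{/rT})$ induced by $r$ is an equivalence. In particular, $\Sp(\calZ)\simeq\Sp$.
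\item[{\rm(b)}] For every~$n$, the functor $r$ is an equivalence on $n$-truncated objects.
\end{itemize}
\end{theorem}

\begin{proof}
Let $I$ be a nonempty set and let $\calY=\Sh(X)^I$, with $X$ as in Theorem~\ref{spectral}. Each slice of $\calY$ is a product of slices of $\Sh(X)$, so it is stably hypercomplete. Define
\[
\calZ=\calZ_I=\calY\times_{\calY^\hyp}\calS,
\]
using the hypercompletion $h$ and the constant sheaf functor, and let $r$ be the second projection. An object $T$ of $\calZ$ consists of an object $A\in\calY$, a space~$B$, and an equivalence between $hA$ and the constant sheaf on~$B$. For such an object,
\begin{equation}
\label{slices}
\calZ_{/T}\simeq\calY_{/A}\times_{(\calY^\hyp)_{/hA}}\calS_{/B}.
\end{equation}
The functor $\calY_{/A}\to(\calY^\hyp)_{/hA}$ has a right adjoint given by pullback along $A\to hA$, which is fully faithful because $h$ is left exact. Thus it is a left exact localization, and it inverts precisely the $\infty$-connective morphisms. By Proposition~\ref{stable-equivalence}, it induces an equivalence on spectrum objects. Since stabilization commutes with pullbacks along left exact functors, (a) follows from~\eqref{slices}.

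An object of $\calZ$ is $n$-truncated if and only if both its components are, since this is a condition on finite limits. As $h$ is an equivalence on $n$-truncated objects, so is~$r$. This proves~(b).

It follows from (b) that a morphism of $\calZ$ is $\infty$-connective if and only if $r$ inverts it. Hence the pointed $\infty$-connective objects of $\calZ_I$ form the $\infty$-category $\calC^I$, where $\calC$ is the $\infty$-category of pointed $\infty$-connective sheaves on~$X$. By Theorem~\ref{spectral}(c), $\calC$ has a nonzero object, so $\calZ_I$ is not hypercomplete.

It remains to compare different sets~$I$. The $\infty$-category $\calC^I$ is accessible, being a fibre of an accessible functor. Therefore the homotopy classes of natural endomorphisms of its identity functor form a set, whose cardinality depends only on the equivalence class of~$\calZ_I$. Each subset of $I$ determines such an endomorphism, equal to the identity on the corresponding factors and to zero on the others. Distinct subsets give distinct classes, so this cardinality is at least~$2^{|I|}$. As $I$ varies, we obtain a proper class of inequivalent $\infty$-topoi.
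\end{proof}

\begin{corollary}
\label{all-topoi}
For every $\infty$-topos $\calX$ that has a point, there is an inverse image functor $\calX\to\calX'$ which is not an equivalence, yet induces equivalences on $n$-truncated objects for all $n$ and on $\calD$-valued sheaves for every presentable stable $\infty$-category~$\calD$.
\end{corollary}

\begin{proof}
We use the tensor product of presentable $\infty$-categories \cite[\S\,4.8.1]{HA}. Tensoring with $\calD$ yields $\calD$-valued sheaves, and tensoring with the $\infty$-category $\calS_{\le n}$ of $n$-truncated spaces yields $n$-truncated objects.

Choose $\calZ$ as in Theorem~\ref{main}, and let $c\colon\calS\to\calZ$ be the constant sheaf functor. Since $rc$ is the identity, $c$ becomes an equivalence after tensoring with $\calS_{\le n}$ or with~$\Sp$. The same is then true after tensoring with any presentable stable~$\calD$, because $\calD\simeq\Sp\otimes\calD$. Hence the inverse image functor
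\[
\calX\otimes c\colon\calX\longrightarrow\calX\otimes\calZ
\]
induces the stated equivalences. A point of $\calX$ exhibits $c$ as a retract of $\calX\otimes c$. Since $c$ is not an equivalence, neither is $\calX\otimes c$.
\end{proof}

\section{Examples and counterexamples}

\begin{example}
Both inclusions in $\calX^\hyp\subseteq\calX^\st\subseteq\calX$ can be strict for the same~$\calX$. Let $\calX$ be the $\infty$-topos of sheaves on finite continuous $\ZZ_p$-sets. The proof of Theorem~\ref{finite-field} applies, with the orbits $\ZZ/p^n$ in place of $\ZZ/n!$, because the homotopy groups of $K$ are $p$-groups. Thus the first inclusion is strict. The second is strict because of the non-hypercomplete sheaf of spectra constructed in \cite[\S\,4]{CM}.
\end{example}

\begin{example}
Spectra cannot be replaced by $k$-fold loop objects in Theorem~\ref{main} for any finite~$k$. Let $F$ be a pointed $\infty$-connective object of $\calZ$ that is not terminal. A pointed connected object is the bar construction of its loop object, so none of the $\infty$-connective objects $\Omega^kF$ is terminal. Each of them has a $k$-fold delooping, but none is an infinite loop object. Indeed, a connective spectrum with underlying object $\Omega^kF$ would be $\infty$-connective, and hence zero. For the same reason, $\Sigma^\infty F=0$.
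\end{example}

\begin{example}
Recall that an $\infty$-topos has homotopy dimension $\le d$ if each of its $d$-connective objects has a global section. The analogous condition for spectra gives no bound on homotopy dimension. For the sheaf $F$ of Theorem~\ref{spectral}(c), choose two global sections in distinct components of~$F(X)$. The sheaf of paths between them is $\infty$-connective and has no global section, and it defines an object of $\calZ$ with the same two properties. Hence $\Sh(X)$ and $\calZ$ have infinite homotopy dimension. Nevertheless, global sections of sheaves of spectra lower connectivity by at most $3$ on~$X$, and they define a $t$-exact equivalence $\Sp(\calZ)\to\Sp$. In view of \cite[Theorem~3.12]{CM}, every scheme as in Corollary~\ref{scheme} has infinite Krull dimension.
\end{example}

\end{document}
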